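\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{A Short Proof of the Lasserre Integrality Gaps for Dispersers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen (SODA 2016) showed that the Lasserre hierarchy fails to certify that a random bipartite graph on $([N],[M])$ is a good disperser. We give a short, self-contained proof of both forms of this result.
\begin{enumerate}
\item With left degree $O(\log N)$, the graph is an $(N^{\alpha},(1-\delta)M)$-disperser, yet $N^{\Omega(1)}$ levels fail to rule out a set of $N/\mathrm{polylog}\,N\ge N^{1-\alpha}$ vertices with only $\delta M$ neighbors.
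\item With any large constant right degree $d$, the graph is a $(\rho N,(1-(1-\rho)^d-\epsilon)M)$-disperser, yet $\Omega(N)$ levels fail to rule out a set of $\rho N$ vertices with only $(1-\frac{1-\rho}{5\rho d})M$ neighbors.
\end{enumerate}
Both follow from one explicit signed measure on sets of the right size. The proof uses no list constraint satisfaction problems and quotes no earlier Lasserre lower bound. We also simplify the accompanying approximation algorithm for constant $d$ and remove its loss of $\log d$.
\end{abstract}

\section{Introduction}
Throughout, $G$ is a bipartite graph with left side $[N]$ and right side $[M]$, and $\Gamma(S)$ is the set of neighbors of $S$.

\begin{definition}
$G$ is a $(K,L)$-disperser if $|\Gamma(S)|\ge L$ whenever $S\subseteq[N]$ and $|S|\ge K$.
\end{definition}

A union bound shows that random graphs are excellent dispersers, but it gives no way to check the graph that was actually sampled. Chen \cite{Chen} proved that the Lasserre hierarchy \cite{Las} cannot do this either. We reprove the two main integrality gaps of that paper, its Theorems 1.3 and 1.4. The formal versions are in Section~\ref{sec:disp}.

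\begin{theorem}[Informal Statement]\label{thm:log-inf}
Let $\alpha,\delta\in(0,1)$. A random graph with left degree $O(\log N)$ has both of the following properties.
\begin{enumerate}
\item It is an $(N^{\alpha},(1-\delta)M)$-disperser.
\item The $N^{\Omega(1)}$-level Lasserre hierarchy cannot certify that it is an $(N^{1-\alpha},\delta M)$-disperser.
\end{enumerate}
\end{theorem}

\begin{theorem}[Informal Statement]\label{thm:const-inf}
Let $\rho\in(0,1)$, let $d$ be a large enough constant, and let $\epsilon>0$. A random graph with right degree $d$ has both of the following properties.
\begin{enumerate}
\item It is a $(\rho N,(1-(1-\rho)^d-\epsilon)M)$-disperser.
\item The $\Omega(N)$-level Lasserre hierarchy cannot certify that it is a $\big(\rho N,(1-\frac15\cdot\frac{1-\rho}{\rho d+1-\rho})M\big)$-disperser.
\end{enumerate}
\end{theorem}

In \cite{Chen}, the second theorem is proved for infinitely many $d$, with $1/9$ in place of $1/5$.

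Chen's argument starts from Lasserre solutions for random constraint satisfaction problems (CSPs), quoted from \cite{Tul,Chan}. It also needs their local distributions to be uniform on the constraints. It lifts these solutions to a new class of problems, list CSPs, and from there to vertex expansion, checking the cardinality constraint with a lemma from \cite{GSZ}. Three families of codes are used: one for large $\rho$, one for small $\rho$, and one for logarithmic degree. Our proof is simpler in three ways.
\begin{itemize}
\item We write down the final solution directly, as a signed measure on sets of size exactly $\rho N$. Consistency and cardinality hold automatically, and nothing has to be lifted.
\item We never determine the local distributions. We compute only the \emph{average} objective value over the random graph, which is immediate from orthogonality of characters. This suffices because the optimum of the relaxation is concentrated.
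\item Polynomials of degree less than $k$ over a prime field serve in every case. For small $\rho$ we keep the same code and confine the solution to an $O(\rho)$ fraction of the vertices.
\end{itemize}

Chen pairs Theorem~\ref{thm:const-inf} with an approximation algorithm. Section~\ref{sec:alg}, which is independent of the rest, gives a short version of it with a better ratio. We do not revisit the results of \cite{Chen} on expanders or on the Small-Set Expansion hypothesis.

Section~\ref{sec:prelim} fixes notation and outlines the proof, and Section~\ref{sec:gaps} proves the two integrality gaps.

\subsection{Discussion}
Several of our ingredients are known. Arranging the vertices in blocks indexed by $\F_q$, and selecting a translate of a fixed set in each block, is Chen's idea \cite{Chen}. Kothari, O'Donnell and Schramm \cite{KOS} also enforce cardinality constraints locally. Deriving positivity from expansion through equivalence classes of characters (Claims~\ref{cl:good} and~\ref{cl:psd}) is the method of Grigoriev \cite{Grig}, Schoenebeck \cite{Sch} and Tulsiani \cite{Tul}, and we give the argument in full. Our signed measure is a truncated planted density, that is, an instance of pseudo-calibration \cite{BHKKMP}; see \cite{Raj,BR} for its use on CSPs. Algebraic codes appear as predicates in \cite{BCGVZ}, and Ghazi and Lee \cite{GL} use lines over $\F_q$ for vertex cover in random hypergraphs. Concentration of the value of a semidefinite program is a standard device, used for example in \cite{MS}.

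Lower bounds for much more general random CSPs are now known \cite{KMOW,CDX}. They rest on considerably longer arguments, and we do not use them.

\section{Preliminaries}\label{sec:prelim}
In the random graph $G(N,M,d)$, each $j\in[M]$ makes $d$ independent uniform \emph{draws} from $[N]$, and $\Gamma(j)$ is the set of vertices drawn. Remark~\ref{rem:regular} covers the model with exactly $d$ distinct neighbors. A $\rho N$-subset is a subset of $[N]$ of size $\lceil\rho N\rceil$. A set $S$ \emph{misses} $j$ if $\Gamma(j)\cap S=\emptyset$. ``With high probability'' means with probability tending to $1$.

We use the prime number theorem, in the form that $[1.05x,1.1x]$ contains a prime for all large $x$. We also use the bounded differences inequality \cite{McD}: if $X$ is a function of $M$ independent variables, and changing any one of them changes $X$ by at most $1$, then each of the events $X\ge\E X+\lambda$ and $X\le \E X-\lambda$ has probability at most $e^{-2\lambda^2/M}$.

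\subsection{Proof Overview}
We label left vertices by elements of $\F_q$ and let $S$ consist of the vertices whose labels lie in a fixed set. We then pretend that every right vertex sees, along its neighbors, the values of a random polynomial of degree less than $k$. With probability $q^{1-k}$ the polynomial is constant, so the neighbors all get the same label and can all avoid $S$ at once. For $k=2$ and $q\approx d$ this has probability about $(1-\rho)/d$, far above $(1-\rho)^d$. If we label only an $O(\rho)$ fraction of the vertices, we can take $q=O(\rho d)$, which gains the remaining factor $1/\rho$.

To turn this into a Lasserre solution, we expand the density of the pretended labeling in characters and keep the terms that involve at most $4t$ right vertices.

\subsection{Lasserre Hierarchy}\label{sec:las}
Identify $S\subseteq[N]$ with its indicator vector $x$, and let $h_j(x)=\prod_{v\in\Gamma(j)}(1-x_v)$ indicate that $S$ misses $j$. The program relaxed in \cite[Section 3]{Chen} is
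\begin{equation}\label{eq:ip}
\min\ M-\sum_{j\in[M]}h_j(x)\qquad\text{subject to}\qquad \sum_{v}x_v\ge\rho N,\quad x\in\{0,1\}^N.
\end{equation}
A solution of its $t$-level Lasserre relaxation is a linear functional $\pE$ on functions on $\{0,1\}^N$ such that $\pE[1]=1$, $\pE[P^2]\ge0$ and $\pE[(\sum_vx_v-\rho N)P^2]\ge0$ for all real polynomials $P$ of degree at most $t$. The variables in \cite{Chen} are the values of $\pE$ on indicators of partial assignments, and the two inequalities say that the two matrices there are positive semidefinite.

\begin{definition}
A $t$-level pseudo-distribution is a real, possibly signed, weighting of the $\rho N$-subsets whose expectation $\pE$ satisfies $\pE[1]=1$ and $\pE[P^2]\ge0$ for $\deg P\le t$. Let $\val_{t,\rho}(G)$ be the supremum of $\sum_j\pE[h_j]$ over all of them.
\end{definition}

Since $\sum_v x_v-\rho N$ is a nonnegative constant on $\rho N$-subsets, every pseudo-distribution is a solution. So the relaxation has objective value at most $M-\val_{t,\rho}(G)$.

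\begin{fact}\label{fact:lip}
Let the right degrees be at most $d\le t$. Then $0\le\pE[h_j]\le1$ for every $t$-level pseudo-distribution. Hence $\val_{t,\rho}(G)\ge0$, and changing the draws of one right vertex changes $\val_{t,\rho}(G)$ by at most $1$.
\end{fact}
\begin{proof}
Both $h_j$ and $1-h_j$ have degree at most $d$ and equal their own squares on $\{0,1\}^N$. The set of pseudo-distributions is nonempty and does not depend on $G$.
\end{proof}

\subsection{Subspace}
Let $q$ be prime and $\omega=e^{2\pi\sqrt{-1}/q}$. Write $\wt(u)$ for the number of nonzero entries of $u$. For $0\le m\le q$, let
\[
C_m=\{(f(1),\dots,f(m)) : f\in\F_q[X],\ \deg f<k\}\subseteq\F_q^m .
\]
A polynomial of degree less than $k$ can take arbitrary values at any $k$ points, so \emph{every nonzero vector of $C_m^\perp$ has weight at least $k+1$}. The sum $\sum_{w\in C_m^\perp}\omega^{\langle w,y\rangle}$ equals $q^m/|C_m|$ for $y\in C_m$ and $0$ otherwise. Thus for any $g:\F_q^m\to\mathbb{R}$,
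\begin{equation}\label{eq:dual}
\sum_{w\in C_m^\perp}\E_{y}\big[\omega^{\langle w,y\rangle}g(y)\big]=\E_f\big[g(f(1),\dots,f(m))\big],
\end{equation}
where $y$ is uniform in $\F_q^m$ and $f$ is uniform among the $q^k$ polynomials of degree less than $k$.

\section{Integrality Gaps}\label{sec:gaps}
Both theorems come from the following lemma.

\begin{lemma}\label{lem:main}
For every $\rho\in(0,1)$ there is a $d_0$ with the following property. Fix an integer $k\ge2$ and put $\beta=\frac k2+\frac14$. Let $M,d,t$ be integer functions of $N$ with $d_0\le d\le N^{o(1)}$, $t\ge d$, $t\to\infty$, and
\begin{equation}\label{eq:cond}
N\le M\le t\Big(\frac{N}{48d^3t}\Big)^{\beta}.
\end{equation}
Then with high probability $G=G(N,M,d)$ satisfies
\[
\val_{t,\rho}(G)>p_0M,\qquad\text{where } p_0=\frac{1-\rho}{5\rho d\,(2d)^{k-2}}.
\]
\end{lemma}

We describe the solution, state three claims about it, deduce the lemma, and then prove the claims.

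\paragraph{The sets.}
Let $\theta=\frac{2\rho}{1+\rho}<1$ and choose a prime $q\in[1.05\,\theta d,\,1.1\,\theta d]$. Then $q\le 2d$ and $q\le2.2\rho d$. Let $n=\lceil\theta N/q\rceil$. For large $N$ we have $nq\le\min\{1,1.01\theta\}N$, so we may identify some $U\subseteq[N]$ with $[n]\times\F_q$. We call $\{i\}\times\F_q$ the $i$th \emph{block}.

Fix $R\subseteq\F_q$ of size $\lceil\frac{1+\rho}2q\rceil$. Since $n|R|\ge\rho N$, we can choose $R_1,\dots,R_n\subseteq R$ of total size $\lceil\rho N\rceil$. For every $z\in\F_q^n$, the set
\[
S(z)=\{(i,b)\in U : z_i+b\in R_i\}
\]
is a $\rho N$-subset.

\paragraph{The weights.}
The \emph{pattern} of $G$ records which draws land in $U$, and in which blocks. Call $j\in[M]$ \emph{light} if the number $d_j$ of its draws in $U$ is at most $q$. For light $j$, list these draws as $(i_{js},b_{js})$ for $s=1,\dots,d_j$, and give them the \emph{labels} $y_{js}(z)=z_{i_{js}}+b_{js}$. Given the pattern, the \emph{shifts} $b_{js}$ are independent and uniform in $\F_q$.

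Let $W=\prod_{j\text{ light}}C_{d_j}^\perp$. For $w=(w_j)\in W$, let $|w|$ be the number of $j$ with $w_j\ne0$. Define
\begin{equation}\label{eq:mu}
\mu(z)=\sum_{w\in W:\ |w|\le4t}\omega^{\langle w,y(z)\rangle},\qquad \pE[F]=\E_{z\in\F_q^n}\big[\mu(z)F(S(z))\big].
\end{equation}
The function $\mu$ is real, because $w$ and $-w$ occur together. Let $\partial w\in\F_q^n$ have as its $i$th entry the sum of the $w_{js}$ with $i_{js}=i$, so that $\langle w,y(z)\rangle=\langle\partial w,z\rangle+\langle w,b\rangle$. Call the pattern \emph{good} if
\begin{equation}\label{eq:good}
\wt(\partial w)>|w|/2\qquad\text{for all } w\in W\text{ with }1\le|w|\le8t .
\end{equation}

\begin{claim}\label{cl:good}
The pattern is good with high probability.
\end{claim}
\begin{claim}\label{cl:psd}
If the pattern is good, then for all shifts \eqref{eq:mu} defines a $t$-level pseudo-distribution.
\end{claim}
\begin{claim}\label{cl:avg}
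For every pattern and every light $j$, the average of $\pE[h_j]$ over the shifts is at least $(q-|R|)/q^k$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The number $d_j$ is binomial with mean and variance at most $1.01\theta d$, while $q\ge1.05\theta d$. So if $d_0$ is large, Chebyshev's inequality shows that $j$ is light with probability at least $0.99$, and also $q-|R|\ge0.49(1-\rho)q$. By Claim~\ref{cl:good}, for large $N$, with probability at least $0.98$ the pattern is good and $j$ is light.

For a good pattern, Claim~\ref{cl:psd} and Fact~\ref{fact:lip} give $\val_{t,\rho}(G)\ge\sum_{j\text{ light}}\pE[h_j]$. For any other pattern, $\val_{t,\rho}(G)\ge0$. Claim~\ref{cl:avg} now yields
\[
\E\big[\val_{t,\rho}(G)\big]\ \ge\ 0.98M\cdot\frac{0.49(1-\rho)}{q^{k-1}}\ \ge\ \frac{0.98\cdot0.49\,(1-\rho)}{2.2\rho d\,(2d)^{k-2}}M\ \ge\ 1.09\,p_0M .
\]
By Fact~\ref{fact:lip} and bounded differences, $\Pr[\val_{t,\rho}(G)\le p_0M]\le e^{-2(0.09p_0)^2M}$. This tends to $0$, because $p_0\ge N^{-o(1)}$ and $M\ge N$.
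\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:good}]
Let $J\subseteq[M]$ have size $s\le8t$, and reveal its $ds$ draws in order. Call a draw a \emph{repeat} if it lands in a block already hit. Whatever the earlier draws are, this has probability at most $dsq/N\le2d^2s/N$. Condition \eqref{eq:cond} forces $48d^3t<N$. So, with $m=\lceil\beta s\rceil\ge s$, the probability of at least $\beta s$ repeats is at most
\[
\binom{ds}{m}\Big(\frac{2d^2s}{N}\Big)^m\le\Big(\frac{6d^3s}{N}\Big)^{m}\le\Big(\frac{6d^3s}{N}\Big)^{\beta s}.
\]
By \eqref{eq:cond} and $\beta\ge5/4$, the sum of this bound over all such nonempty $J$ is at most
\[
\sum_{s=1}^{8t}\Big[\frac{eM}{s}\Big(\frac{6d^3s}{N}\Big)^{\beta}\Big]^s\le\sum_{s=1}^{8t}\Big[\frac e8\Big(\frac{s}{8t}\Big)^{\beta-1}\Big]^s\le\sum_{s\ge1}2^{-s}\Big(\frac{s}{8t}\Big)^{1/4}=o(1).
\]
Suppose then that every such $J$ has fewer than $\beta|J|$ repeats. Let $1\le|w|\le8t$ and $J=\{j:w_j\neq0\}$. Fewer than $2\beta|J|$ draws of $J$ share a block with another draw of $J$. But $w$ has at least $(k+1)|J|$ nonzero entries. More than $(k+1-2\beta)|J|=|J|/2$ of them are therefore alone in their blocks, and each of these gives a nonzero entry of $\partial w$.
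\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:psd}]
For $u,u'\in\F_q^n$ of weight at most $t$, let
\[
K(u,u')=\E_z\big[\mu(z)\,\omega^{\langle u-u',z\rangle}\big]=\sum_{|w|\le4t,\ \partial w=u'-u}\omega^{\langle w,b\rangle}.
\]
The matrix $K$ is Hermitian. The last sum has at most one term, since the difference of two such $w$ would violate \eqref{eq:good}. In particular $K(u,u)=1$ and $\pE[1]=K(0,0)=1$.

Suppose that $K(u,u')$ and $K(u',u'')$ are nonzero, and come from $w$ and $w'$. Then $|w+w'|\le8t$, and $\partial(w+w')=u''-u$ has weight at most $2t$. So $|w+w'|\le4t$ by \eqref{eq:good}, and
\[
K(u,u'')=K(u,u')K(u',u'').
\]
Thus $K(u,u')\neq0$ is an equivalence relation, and on the class of any $u_0$ we have $K(u,u')=K(u,u_0)\overline{K(u',u_0)}$. Hence $K$ is a direct sum of positive semidefinite matrices of rank one.

Finally, whether a given vertex lies in $S(z)$ depends on at most one coordinate of $z$. So if $\deg P\le t$, then $P(S(z))=\sum_{\wt(u)\le t}c_u\omega^{\langle u,z\rangle}$ for some coefficients $c_u$, and $\pE[P^2]=\sum_{u,u'}c_u\overline{c_{u'}}K(u,u')\ge0$.
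\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:avg}]
Vertices outside $U$ never lie in $S(z)$. So $h_j(S(z))=g(y_j(z))$, where $g(y_j)$ indicates that $y_{js}\notin R_{i_{js}}$ for all $s$. Fix $z$ and average $\mu(z)g(y_j(z))$ over the shifts. The labels are then independent and uniform, so every term of \eqref{eq:mu} with $w_{j'}\ne0$ for some $j'\neq j$ averages to zero. By \eqref{eq:dual}, the remaining terms add up to $\E_f[g(f(1),\dots,f(d_j))]$. This is at least $(q-|R|)/q^k$, because each constant polynomial with value outside $R$ gives $g=1$.
\end{proof}

\begin{remark}\label{rem:regular}
To get exactly $d$ distinct uniformly random neighbors, give new random neighbors to each vertex that drew some vertex twice. By Fact~\ref{fact:lip}, this changes $\E[\val_{t,\rho}]$ by at most $d^2M/N=o(p_0M)$, and bounded differences applies as before. Adding edges also preserves dispersers. So Lemma~\ref{lem:main} and the two theorems below hold in that model too.
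\end{remark}

\subsection{Integrality gaps for the disperser problem}\label{sec:disp}

\begin{theorem}[Formal version of Theorem~\ref{thm:const-inf}]
Fix $\rho,\epsilon\in(0,1)$, any $d\ge d_0(\rho)$ and any $c\ge\epsilon^{-2}$, and let $N/\epsilon^2\le M\le cN$. With high probability, $G(N,M,d)$ has both of the following properties.
\begin{enumerate}
\item It is a $\big(\rho N,(1-(1-\rho)^d-\epsilon)M\big)$-disperser.
\item The $\Omega(N)$-level Lasserre relaxation of \eqref{eq:ip} has objective value less than
\[
\Big(1-\frac{1-\rho}{5\rho d}\Big)M\le\Big(1-\frac15\cdot\frac{1-\rho}{\rho d+1-\rho}\Big)M .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
A fixed $\rho N$-subset misses each right vertex independently with probability at most $(1-\rho)^d$. So it misses more than $((1-\rho)^d+\epsilon)M$ of them with probability at most $e^{-2\epsilon^2M}\le e^{-2N}$. There are at most $2^N$ subsets, which gives the first property.

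For the second, apply Lemma~\ref{lem:main} with $k=2$ and $t=\lfloor c^{-4}(48d^3)^{-5}N\rfloor$. The right side of \eqref{eq:cond} is $N(N/t)^{1/4}(48d^3)^{-5/4}\ge cN$, as required.
\end{proof}

Theorem~\ref{thm:log-inf} concerns the largest left set with at most $\delta M$ neighbors. Its size is the largest number of left vertices missed by a set of at least $(1-\delta)M$ right vertices. As in \cite[Section 3.1]{Chen}, the relaxation for obtaining $\delta M$ neighbors is therefore that of \eqref{eq:ip}, with the two sides exchanged and $\rho=1-\delta$, and its value is the relaxed number of missed left vertices. At level $t$ this is at least $\val_{t,1-\delta}(G^{\top})$, where $G^\top$ is $G$ with its sides exchanged.

\begin{theorem}[Formal version of Theorem~\ref{thm:log-inf}]
Fix $\alpha,\delta\in(0,1)$, $\gamma\in(0,\alpha]$ and $c\ge2/\delta$, and put $k=\lceil4/\gamma\rceil$. Let $N^\gamma\le M\le N^\alpha$, and let each vertex of $[N]$ make $D=\lceil c\ln N\rceil$ independent uniform draws from $[M]$. With high probability, the resulting graph $G$ has both of the following properties.
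\begin{enumerate}
\item It is an $(N^\alpha,(1-\delta)M)$-disperser.
\item The $\lfloor\sqrt M\rfloor$-level Lasserre relaxation for obtaining $\delta M$ neighbors has value more than $N/(\ln N)^k\ge N^{1-\alpha}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $a=\lceil N^\alpha\rceil\ge M$. If the first property fails, then all draws of some $a$ left vertices land in some set of fewer than $(1-\delta)M$ right vertices. This has probability at most
\[
N^a\,2^M(1-\delta)^{aD}\le(2Ne^{-\delta D})^a\le(2/N)^a .
\]

For the second, apply Lemma~\ref{lem:main} to $G^\top=G(M,N,D)$ with $\rho=1-\delta$ and $t=\lfloor\sqrt M\rfloor$. Here $D=O(\log M)$ and $\beta\ge2/\gamma$. So for large $N$,
\[
t\Big(\frac{M}{48D^3t}\Big)^\beta\ge\frac{t}{(48D^3)^\beta}\,M^{\beta/2}\ge M^{1/\gamma}\ge N\ge M,
\]
which is \eqref{eq:cond} for $G^\top$. The lemma gives $\val_{t,1-\delta}(G^\top)=\Omega(N/D^{k-1})$, which exceeds $N/(\ln N)^k$ for large $N$.
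\end{proof}

\begin{remark}
The same solution works for the program with variables on both sides, which maximizes $\sum_uX_u$ subject to $\sum_vY_v\le\delta M$ and $X_u\le Y_v$ for each edge $(u,v)$. Substitute $Y_v=1-x_v$ and $X_u=h_u(x)$. The sum $\sum_vY_v$ is constant, and each $Y_v-X_u$ has degree at most $D$ and equals its own square. So we get a solution at level $\lfloor t/D\rfloor-1=N^{\Omega(1)}$.
\end{remark}

\section{Approximation Algorithm}\label{sec:alg}
In this section $\rho$ and $d$ are constants, as in Theorem~\ref{thm:const-inf}, $\rho N$ is an integer, and every right vertex has exactly $d$ neighbors.

\begin{theorem}\label{thm:alg}
If some $\rho N$-subset misses $\Delta M$ right vertices, then a randomized polynomial time algorithm finds, with high probability, a $\rho N$-subset that misses at least $\frac1{50}\rho^2d(1-\rho)^d\Delta M$ right vertices.
\end{theorem}

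Since $\min\{(\frac\rho{1-\rho})^2,1\}\le4\rho^2$, this gives the ratio of \cite[Theorem 1.5]{Chen} without its loss of $\log d$. Like Chen, we follow Charikar, Makarychev and Makarychev \cite{CMM} in maximizing a quadratic form and using the solution to bias a random set. The difference is that we build the balance condition into the quadratic form, so no special vector rounding is needed. We use Nesterov's theorem \cite{Nes}: for a positive semidefinite quadratic form $Q$ on $\mathbb{R}^N$, one can sample $\sigma\in\{\pm1\}^N$ in polynomial time with $\E\,Q(\sigma)\ge\frac12\max_{\{\pm1\}^N}Q$. (Any constant below $2/\pi$ works.)

\begin{proof}
For $\sigma\in\{\pm1\}^N$ with average $\bar\sigma$, put $z_v=(\sigma_v-\bar\sigma)/2$. Then $z\in[-1,1]^N$ and $\sum_vz_v=0$. Let $A_j=\sum_{v\in\Gamma(j)}z_v$ and $Q(\sigma)=\sum_jA_j^2$, a positive semidefinite form in $\sigma$. If $\sigma$ is $-1$ exactly on the promised subset, then $z_v=\rho$ outside that subset, so $\max Q\ge\rho^2d^2\Delta M$. The algorithm is as follows.
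\begin{enumerate}
\item If $\rho^2d\le4$, take $z=0$. Otherwise obtain $\sigma$, and hence $z$, from Nesterov's theorem.
\item Choose a uniform sign $\xi$. Put each $v$ in $T$ independently with probability $(1-\rho)(1+\xi z_v/\sqrt d)$.
\item Add or delete uniformly random vertices until $|T|=(1-\rho)N$, and output $[N]\setminus T$.
\end{enumerate}
In both cases of Step 1, $|z_v|/\sqrt d\le\rho/2$, so the probabilities in Step 2 lie in $[0,1]$. Also in both cases, $M+\frac1{2d}\E\sum_jA_j^2\ge\rho^2d\Delta M/4$. Since $1+u\ge e^{u-u^2}$ for $|u|\le1/2$, after Step 2 we have
\[
\Pr[\Gamma(j)\subseteq T\mid z]\ge\frac{(1-\rho)^d}{e}\cosh\Big(\frac{A_j}{\sqrt d}\Big)\ge\frac{(1-\rho)^d}{e}\Big(1+\frac{A_j^2}{2d}\Big).
\]
Given $z$, $\xi$ and $\Gamma(j)\subseteq T$, the size of $T$ has mean at most $(1-\rho)N+d$ and variance at most $N$. So Step 3 deletes at most $d+\sqrt N$ vertices on average, and it deletes a vertex of $\Gamma(j)$ with probability at most $\frac{d(d+\sqrt N)}{(1-\rho)N}$. This is at most $1/2$ unless $N$ is bounded, in which case we search exhaustively.

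The number $X\le M$ of right vertices missed by the output therefore satisfies
\[
\E X\ge\frac{(1-\rho)^dM}{2e}\cdot\max\Big\{1,\frac{\rho^2d\Delta}4\Big\}.
\]
Hence $X\ge\frac12\E X\ge\rho^2d(1-\rho)^d\Delta M/(16e)$ with probability at least $\frac{\E X}{2M}\ge\frac{(1-\rho)^d}{4e}$, a positive constant. Run the algorithm $N$ times and keep the best output.
\end{proof}

\end{document}
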